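\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sV}{\mathbb V}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\gr}{\operatorname{gr}}
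\newcommand{\wgt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}

\title{Quasi-projectivity of the moduli of pointed curves with tangent vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stack of all reduced connected curves of arithmetic genus $g\ge 1$ with $n$ smooth marked points meeting every component and with nonzero tangent vectors at these points. No nonspeciality condition is imposed. We prove that its coarse moduli space is quasi-projective over $\Z$, and we find exactly which primes must be inverted for the stack itself to be a scheme. As a special case we obtain Polishchuk's theorem on the affine moduli schemes $\wt\UU^{ns}_{g,n}(\ba)$ over the largest possible base. We show that all the natural GIT quotients by $\G_m^n$ are projective and determine their semistable points. Finally, we prove that the moduli space over an algebraically closed field is projective over an affine scheme if and only if the characteristic is positive, or $g=1$, or $(g,n)=(2,1)$.
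\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a reduced connected projective curve of arithmetic genus $g\ge 1$, and let $p_1,\ldots,p_n$ be distinct smooth points such that $\OO_C(p_1+\ldots+p_n)$ is ample. The Krichever map encodes $C$ by the Laurent expansions of the functions on $C\setminus\{p_1,\ldots,p_n\}$. Once nonzero tangent vectors $v_i$ at the $p_i$ are fixed, the expansions are defined up to a pro-unipotent group of changes of parameters. We denote by $\wt\UU^{amp}_{g,n}$ the moduli stack over $\Z$ of all such data $(C,p_\bullet,v_\bullet)$. The singularities of $C$ are arbitrary, and $C$ need not be smoothable.

Quotients by unipotent groups can be badly behaved, and the known results concern parts of $\wt\UU^{amp}_{g,n}$ on which the parameters can be normalized. For $\ba\in\Z^n_{\ge 0}$ with $\sum a_i=g$, let $\wt\UU^{ns}_{g,n}(\ba)$ be the open substack where $H^1(C,\OO(\sum a_ip_i))=0$. Polishchuk \cite[Thm.\ A]{P1} proved that it is an affine scheme of finite type over $\Z[1/N]$ for some unspecified $N$. These open substacks do not cover $\wt\UU^{amp}_{g,n}$ in general: for $n=1$ they miss every curve marked at a Weierstrass point. Our main result removes the condition on $H^1$ and determines the optimal $N$. Let $\sV$ be the vector bundle with the fibers $H^1(C,\OO)$.

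\medskip\noindent
{\bf Theorem A.} {\it Let $g\ge1$ and $n\ge 1$.

\noindent
(i) The stack $\wt\UU^{amp}_{g,n}$ is of finite type over $\Z$ and has finite diagonal. Its coarse moduli space is a quasi-projective scheme over $\Z$, on which a power of $\det\sV$ defines an ample line bundle.

\noindent
(ii) Over $\Z[1/N]$ the stack $\wt\UU^{amp}_{g,n}$ is a (quasi-projective) scheme if and only if $N$ is divisible by every prime $p\le g+1$, and also by $2g+1$ in the case when $n=1$ and $2g+1$ is prime.

\noindent
(iii) The coarse moduli space of $\wt\UU^{ns}_{g,n}(\ba)$ is affine of finite type over $\Z$. For $(g,n)\ne(1,1)$, the stack $\wt\UU^{ns}_{g,n}(\ba)$ is an affine scheme over $\Z[1/N]$ if and only if all the numbers $a_i+1$ are invertible in $\Z[1/N]$. For $g=n=1$ the condition is that $6$ be invertible.}

\medskip

The closest earlier result is \cite[Thm.\ A]{P2}. It says that for $n\ge \max(g,2)$ the locus $\wt\UU^{ns}_{g,n}$, where $H^1(C,\OO(p_1+\ldots+p_n))=0$, is affine over a Grassmannian after inverting $2$. This includes the sufficiency of the condition in (iii) when all $a_i\le 1$ and $n\ge2$. The case $g=n=1$ is classical. The loci with $n=1$ and a fixed gap sequence were studied by Pinkham \cite{Pi}, and each of them is an affine scheme over $\Q$ by \cite[Thm.\ D]{P1}. Theorem A shows that they are strata of a single quasi-projective scheme; we treat them over $\Z$ in Corollary \ref{gap-cor}. For separatedness of moduli of Krichever data, before passing to the quotient by changes of parameters, see \cite{BL}. The primes in (ii) are those appearing in the classical bound on the prime order of an automorphism of a smooth curve (see \cite{Ho}).

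Next, let $X$ be the coarse moduli space of $\wt\UU^{amp}_{g,n}$ over an algebraically closed field $k$. The torus $T=\G_m^n$ acts on $X$ by rescaling the $v_i$. If $L_i$ is the cotangent line at $p_i$, then each $\chi\in\Q^n$ gives a linearization
$$\LL_\chi=\det\sV\ot L_1^{\chi_1}\ot\ldots\ot L_n^{\chi_n}.$$
We describe stability in terms of a polyhedron attached to the curve. Call $p_i$ {\it pendant} if its component of the normalization is a $\P^1$ containing no other marked point and exactly one point $q_i$ lying over a singular point. Choose formal parameters $t_i$ at the $p_i$, where for a pendant point we use a coordinate on $\P^1$ with the pole at $q_i$. For a $g$-element subset $S\subset[1,n]\times[1,2g-1]$ set $\wgt(S)=\sum_{(i,j)\in S}j\be_i\in\Z^n$, and let $s_S\in\det H^1(C,\OO)$ be the exterior product of the classes of $t_i^{-j}$, $(i,j)\in S$. Define
$$P(C)=\Conv\{\wgt(S)\mid s_S\ne0\}+\sum_{p_i\text{ not pendant}}\R_{\ge0}\be_i .$$
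Finally, set $\Psi_\ba=\sum_i\binom{a_i+1}{2}\be_i$, and let $\Omega$ consist of the vectors $\be_i$ and $j\be_i-j'\be_{i'}$, where $i\ne i'$ and $1\le j,j'\le 2g-1$.

\medskip\noindent
{\bf Theorem B.} {\it Let $k$ be algebraically closed, of any characteristic.

\noindent
(i) For every $\chi\in\Q^n$ the GIT quotient $X\sslash_{\LL_\chi}T$ is projective. A point $(C,p_\bullet,v_\bullet)$ is semistable (resp., stable) if and only if $\chi$ lies in $P(C)$ (resp., in the interior of $P(C)$ in $\R^n$).

\noindent
(ii) The quotient is nonempty if and only if $\chi\in\Conv\{\Psi_\ba\}+\R^n_{\ge0}$. If all $\chi_i>0$ and $\sum\chi_i>g^2$, then every smooth pointed curve is stable.

\noindent
(iii) Consider the finitely many hyperplanes that pass through some $\wgt(S)$ and are parallel to $n-1$ linearly independent vectors of $\Omega$. For $\chi$ in their complement every semistable point is stable, the semistable locus is locally constant in $\chi$, and the stack of semistable curves $(C,p_\bullet)$ is proper.}

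\medskip

In particular, one gets modular compactifications in the sense of \cite{Sm} (over $k$) which contain all of $\MM_{g,n}$. For $g=1$, away from characteristics $2$ and $3$, part (i) is proved in \cite{P3}. The quotients of $\wt\UU^{ns}_{2,2}$ are studied in \cite{JP}. The quotients of $\wt\UU^{ns}_{g,n}(\ba)$ from \cite[Thm.\ C]{P1} are governed by the shape of $P(C)$ near $\Psi_\ba$. This gives an explicit finite set of walls for them, which was left open in \cite{P1} (see Corollary \ref{wall-cor}).

In genus one, projectivity of the quotients is deduced in \cite{P3} from the stronger fact that the moduli space is projective over an affine scheme. Our last theorem says exactly when Theorem A can be strengthened in this way.

\medskip\noindent
{\bf Theorem C.} {\it The scheme $X$ is projective over an affine scheme of finite type over $k$ if and only if $\operatorname{char}k>0$, or $g=1$, or $(g,n)=(2,1)$.}

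\medskip

All the proofs rest on a criterion for extending $(C,p_\bullet,v_\bullet)$ over a discrete valuation ring (Proposition \ref{ext-prop}). It allows us to compactify $\wt\UU^{amp}_{g,n}$ by an algebraic version of Lerman's cut \cite{Le}. We then follow Koll\'ar's strategy \cite{K1} of proving projectivity by the Nakai--Moishezon criterion. The positivity comes from the $\psi$-classes of stable curves, from the Pl\"ucker coordinates of the Sato Grassmannian used in \cite{P1}, and from the positive weights of filtered deformations of a graded algebra, which go back to \cite{Pi}. Unlike the method of \cite{P1}, this does not produce equations for the moduli space. The polyhedron $P(C)$ is built from a projection of a matroid polytope of \cite{GGMS}. The dichotomy in Theorem C is derived from Keel's results on semiampleness \cite{Ke}.

Section \ref{curves-sec} contains the extension criterion. Theorems A, B and C are proved in Sections \ref{qp-sec}, \ref{GIT-sec} and \ref{fun-sec}, respectively.

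\medskip\noindent
{\it Notation and conventions.} We abbreviate $\XX=\wt\UU^{amp}_{g,n}$ and $D=p_1+\ldots+p_n$. The letter $k$ stands for an algebraically closed field, and $(\be_i)$ for the standard basis of $\Z^n$. A GIT stable point is required to have finite stabilizer. Coarse moduli spaces are taken in the sense of \cite{KM}, \cite{Co}. By {\it Keel's theorem} we mean the following part of \cite[Thm.\ 0.4]{Ke}: each cotangent class $\psi_i$ on $\ov M_{h,m}$ over $k$ is nef, has positive degree on every irreducible curve not contained in the boundary, and is semiample if $\operatorname{char}k>0$.

\section{Curves with an ample marked divisor}\label{curves-sec}

\subsection{Filtered algebras and Pl\"ucker coordinates}\label{Pl-sec}

For a family $(C,p_\bullet,v_\bullet)$ over a ring $R$ we consider the algebra $A=H^0(C\setminus D,\OO)$, filtered by $F_m=H^0(C,\OO(mD))$. Formal parameters $t_i$ at $p_i$ will always satisfy $v_i(t_i)=1$. Taking leading terms of Laurent expansions and writing $x_i$ for $t_i^{-1}$, we get an embedding
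$$\gr A\subset\bigoplus_{i=1}^nR[x_i]$$
independent of the parameters. Since $C=\Proj\bigoplus_mF_m$, the filtered algebra $A$ with this embedding determines the family, compatibly with isomorphisms. Every graded subalgebra $B\subset\bigoplus k[x_i]$ of codimension $g+n-1$ with $B_0=k$ defines a point $C_B\in\XX(k)$ with $A=B$, obtained by adding $n$ smooth points at infinity to $\Spec B$.

\begin{lem}\label{van-lem}
For a point of $\XX(k)$ and $m\ge1$, let $c_m$ be the codimension of $\gr_mA$ in $\bigoplus_ikx_i^m$. Then $\sum_mc_m=g$, and $c_m>0$ implies $m\le 2(c_1+\ldots+c_m)-1$. In particular, $c_m=0$ for $m\ge 2g$, and $H^1(C,\OO((2g-1)D))=0$.
\end{lem}

\begin{proof}
We have $c_m=h^1((m-1)D)-h^1(mD)$, so $\sum c_m=g$ by ampleness of $D$. If $c_j=c_{m-j}=0$ for some $0<j<m$, then $c_m=0$, because $\gr A$ is an algebra. Hence $c_m>0$ implies
$m-1\le\sum_{0<j<m}(c_j+c_{m-j})\le 2(c_1+\ldots+c_m)-2$.
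\end{proof}

It follows by looking at leading terms that $F_{4g}\cdot F_{4gr}=F_{4g(r+1)}$ for $r\ge1$. So $\OO(4gD)$ is very ample and has no $H^1$. The usual Hilbert scheme construction now presents $\XX$ as the quotient of a separated scheme of finite type by a general linear group. Thus $\XX$ is an algebraic stack of finite type over $\Z$ with affine diagonal.

Given a family with formal parameters, the polar parts $t_i^{-j}$, $j\ge1$, define sections of $\sV=R^1\pi_*\OO$. The linear relations between these sections are exactly the polar parts of the elements of $A$. By Lemma \ref{van-lem}, the sections with $(i,j)\in I:=[1,n]\times[1,2g-1]$ generate $\sV$. For a $g$-element subset $S\subset I$ we define the {\it Pl\"ucker coordinate} $s_S\in\det\sV$ and the weight $\wgt(S)$ as in the Introduction, and we set $\deg S=\sum_{(i,j)\in S}j$. The following properties are immediate.
\begin{enumerate}
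\item[(P1)] The sections $s_S$ generate $\det\sV$.
\item[(P2)] A change of parameters adds to $s_S$ a linear combination of the $s_{S'}$ with $\deg S'<\deg S$. Replacing each $(v_i,t_i)$ by $(\lambda_iv_i,\lambda_i^{-1}t_i)$ multiplies $s_S$ by $\lambda^{\wgt(S)}$.
\item[(P3)] If $s_{S_0}$ is invertible, then $A$ has a basis consisting of $1$ and of functions with the polar parts
$$t_i^{-j}-\sum_{(i',j')\in S_0}\alpha_{ij}^{i'j'}t_{i'}^{-j'},\qquad j\ge1,\ (i,j)\notin S_0.$$
Up to sign, $s_S/s_{S_0}$ is the minor of the matrix $\alpha$ with the lower indices in $S\setminus S_0$ and the upper indices in $S_0\setminus S$.
\end{enumerate}
For $S=\{(i,j)\mid j\le a_i\}$ the section $s_\ba:=s_S$ does not depend on the parameters. It has weight $\Psi_\ba$, and its nonvanishing locus is $\wt\UU^{ns}_{g,n}(\ba)$.

\subsection{Pointed normalizations}\label{norm-sec}

The {\it pointed normalization} of $(C,p_\bullet,v_\bullet)\in\XX(k)$ is the collection $(\wt C,p_\bullet,v_\bullet,Q)$, where $\wt C$ is the normalization of $C$ and $Q\subset\wt C$ is the set of points lying over the singular points. We call the $p_i$ and the points of $Q$ {\it special}. Each component of $\wt C$ contains a marked point. Since $g\ge1$, each rational component also contains a point of $Q$. Hence a component with its special points is either a stable pointed curve, or a $\P^1$ with exactly two special points, $p_i$ and $q_i\in Q$. In the second case $p_i$ is pendant, and we reserve the notation $t_i$ for the unique coordinate on this $\P^1$ with $t_i(p_i)=0$, $t_i(q_i)=\infty$ and $v_i(t_i)=1$.

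For example, all marked points of $C_B$ are pendant. Indeed, the singular locus of $\Spec B$ is finite, nonempty and $\G_m$-invariant, so it consists of the vertex.

Suppose we have a family in $\XX$ over a scheme $V$ of finite type over $\Z$ or over $k$. Spreading out from geometric generic points and using Noetherian induction, we find a surjection of finite type $V'\to V$ over which the pointed normalizations of the fibers form a smooth family with disjoint sections. By Chevalley's theorem, the condition that $p_i$ be pendant is therefore constructible on $V$. Likewise, the condition that two fibers have isomorphic pointed normalizations is constructible on $V\times V$.

\subsection{Extension over a discrete valuation ring}

Let $R$ be a complete discrete valuation ring with algebraically closed residue field, fraction field $K$ and uniformizer $z$. We use the standard facts on resolution of arithmetic surfaces and on factorization of birational morphisms between them (see \cite[Ch.\ 8, 9]{Liu}). The following lemma is well known.

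\begin{lem}\label{dom-lem}
Let $(\YY,\Sigma)$ be a stable pointed curve over $R$ with smooth generic fiber. Let $\ZZ$ be a regular proper model of the generic fiber, in which the marked points extend to disjoint sections. Then the birational map $\ZZ\dashrightarrow\YY$ is a morphism.
\end{lem}

\begin{proof}
Otherwise take a shortest sequence of point blow-ups $\WW\to\ZZ$ giving a morphism $f:\WW\to\YY$. The last exceptional curve $E$ is not contracted by $f$. The sections are disjoint at every stage, so $(K_\WW+\Sigma_\WW)\cdot E\le -1+1=0$, where $\Sigma_\WW$ is the sum of the sections. On the other hand, $\YY$ has only singularities of type $A$, and $\Sigma$ is a regular divisor avoiding them. So $K_\WW+\Sigma_\WW=f^*(K_\YY+\Sigma)+F$ with $F$ effective and $f$-exceptional. Since $K_\YY+\Sigma$ is relatively ample, we get $(K_\WW+\Sigma_\WW)\cdot E>0$, a contradiction.
\end{proof}

Call $x=(C,p_\bullet,v_\bullet)\in\XX(K)$ {\it prepared} if the components and the special points of its pointed normalization are defined over $K$, and each stable component has a stable model over $R$. Every point becomes prepared after a finite extension of $K$. For a prepared point we define $r_i\in\Z\cup\{\infty\}$, and for $r_i\ge0$ a surface $\YY_i$, as follows.
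\begin{itemize}
\item If $p_i$ is pendant, then $r_i=\infty$ and $\YY_i=\P^1_R$ with the coordinate $t_i$.
\item Otherwise let $\YY$ be the stable model of the component containing $p_i$. Then $r_i$ is the order of $v_i$ as a rational section of the relative tangent line of $\YY$ along $p_i$. The surface $\YY_i$ is obtained from $\YY$ by blowing up the closed point of the section $p_i$ successively $r_i$ times.
\end{itemize}

\begin{prop}\label{ext-prop}
Let $x\in\XX(K)$ be prepared.

\noindent
(i) The point $x$ extends to a family $\CC$ in $\XX(R)$ if and only if all $r_i\ge0$.

\noindent
(ii) The extension is unique up to a unique isomorphism, and it coincides with $\YY_i$ in a neighborhood of the section $p_i$.

\noindent
(iii) The point $p_i$ is pendant on the special fiber $\CC_0$ if and only if $r_i>0$.
\end{prop}

\begin{proof}
{\bf Step 1}. Suppose that an extension $\CC$ exists, and let $\CC^{sm}$ be its smooth locus over $R$. Resolve the normalization of $\CC$ and blow up the intersection points of the special sections. We get a regular proper model $\ZZ\to\CC$ of $\wt C$ in which these sections are disjoint. It is an isomorphism over $\CC^{sm}$, because the sections extending $Q$ map to the complement of $\CC^{sm}$. Fix $i$. Let $Y\subset\wt C$ be the component containing $p_i$, let $\ZZ_Y$ be its closure, and let $Z$ be the component of the special fiber of $\ZZ_Y$ meeting $p_i$.

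Assume that $p_i$ is not pendant on $C$. Lemma \ref{dom-lem} gives a morphism $f:\ZZ_Y\to\YY$, which is a composition of point blow-ups over the smooth locus of $\YY$. Let $r$ be the number of centers lying on the section $p_i$. The other blow-ups do not affect a neighborhood of this section. If $t$ is a local equation of $p_i$ on $\YY$, then $t/z^r$ is one on $\ZZ_Y$, so $v_i(t/z^r)$ is a unit. Thus $r_i=r\ge0$, and $\CC$ coincides with $\YY_i$ near $p_i$.

Assume that $p_i$ is pendant. Choose a section $p'$ through a general point of $Z$, and apply Lemma \ref{dom-lem} to $(Y,p_i,q_i,p')$, whose stable model is $\P^1_R$. The resulting morphism $\ZZ_Y\to\P^1_R$ does not contract $Z$, since $p_i$ and $p'$ are disjoint in $\P^1_R$. So it is an isomorphism near $p_i$. A coordinate on $\P^1_R$ with zero $p_i$ and pole $q_i$ is then a unit multiple of $t_i$. Again $\CC$ coincides with $\YY_i$ near $p_i$.

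Every component of $\CC_0$ contains a marked point. Hence the local rings of $\CC$ at the generic points of $\CC_0$ are determined by $x$. Since $\CC_0$ is reduced, $\OO(\CC\setminus D)$ consists of the functions on $C\setminus D$ that belong to all these local rings. Its filtration is induced from $\OO(C\setminus D)$. This proves (ii) and the necessity in (i).

{\bf Step 2}. Suppose that all $r_i\ge0$. Form a model of $\wt C$ by taking $\P^1_R$ for each pendant point, and by performing on each stable model the $r_i$ blow-ups for all the $p_i$ on it. Remove the non-smooth locus, the sections extending $Q$, and the components of the special fiber that meet no $p_i$. We get a smooth $R$-scheme $U$ containing the sections $p_i$, along which the $v_i$ are regular and nonvanishing. Its generic fiber is the smooth locus of $C$.

Gluing $U$ and $C$ along $U_K$ gives a separated $R$-scheme of finite type. By Nagata's theorem it is open and dense in a reduced proper $R$-scheme $\CC'$, which is flat with generic fiber $C$. Replacing $\CC'$ by its normalization in $C$, which is finite since $R$ is excellent, we may assume that $\OO_{\CC'}$ is integrally closed in $\OO_{\CC'}[1/z]$.

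The Cartier divisor $D\subset\CC'$ is affine, so the maps $H^1(\OO((m-1)D))\to H^1(\OO(mD))$ are surjective. These are finitely generated $R$-modules, so the maps are isomorphisms for $m\gg0$. Then $H^0(\OO(mD))\to H^0(\OO_D(mD))$ is surjective, and $\OO(mD)$ is globally generated. The morphism
$$\CC'\to\CC:=\Proj\bigoplus_mH^0(\CC',\OO(mD))$$
is its own Stein factorization, and it contracts exactly the components of the special fiber disjoint from $D$. Hence it is an open embedding on $U\cup C$, and $D$ is ample on $\CC$. The ring $\OO(\CC\setminus D)=\OO(\CC'\setminus D)$ is integrally closed in its localization at $z$, so $\CC_0$ has no embedded points. Each component of $\CC_0$ meets $D$ and is therefore generically reduced. Thus $\CC_0$ is reduced. It is connected by Zariski's connectedness theorem, and it has genus $g$ by flatness. This proves (i).

{\bf Step 3}. If $r_i>0$, the special fiber of $U$ contains an affine line through $p_i$ with no other marked points. So $p_i$ is pendant on $\CC_0$.

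Let $r_i=0$, and let $Z^\circ$ be the connected component of $\CC_0^{sm}\setminus\{p_j\mid j\neq i\}$ containing $p_i$. The morphism $f$ of Step 1 does not contract $Z$, so by Zariski's main theorem it is an open embedding near $Z^\circ$. Thus $Z^\circ$ is an open subset of the stable curve $\YY_0$, containing no node and no special point other than $p_i$. By stability $Z^\circ\not\simeq\A^1$, so $p_i$ is not pendant on $\CC_0$.
\end{proof}

\begin{cor}\label{sep-cor}
The stack $\XX$ has finite diagonal. The locus where $p_i$ is pendant is closed.
\end{cor}

\begin{proof}
The diagonal is affine, and it is proper by Proposition \ref{ext-prop}(ii) and the valuative criterion. The locus in question is constructible, and it is stable under specialization by Proposition \ref{ext-prop}(iii).
\end{proof}

\section{Quasi-projectivity}\label{qp-sec}

\subsection{A compactification}

Let $\XX^{pen}\subset\XX$ be the closed locus where all the marked points are pendant. Let $y$ be the coordinate on $\A^1$, and set
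$$\ov\XX=\big[\big(\XX\times\A^1\setminus\XX^{pen}\times\{0\}\big)/\G_m\big],\qquad c\cdot(v_\bullet,y)=(cv_\bullet,cy).$$
Let $L$ be the line bundle on $\ov\XX$ such that the sections of $L^m$ are the functions satisfying $f(cv_\bullet,cy)=c^mf(v_\bullet,y)$. Then $L\simeq L_i$ for every $i$. The function $y$ gives a section $\sigma$ of $L$ whose nonvanishing locus is $\XX$.

\begin{prop}\label{proper-prop}
The stack $\ov\XX$ is proper over $\Z$, with finite diagonal. The line bundle $L$ has nonnegative degree on every proper curve over $k$ mapping to $\ov\XX$.
\end{prop}

\begin{proof}
By Proposition \ref{ext-prop}, a pair $(x,y)$ with $x\in\XX(K)$ prepared and $y\in K$ extends to an $R$-point of $\XX\times\A^1\setminus\XX^{pen}\times\{0\}$ if and only if
\begin{equation}\label{min-eq}
\min(r_1,\ldots,r_n,\ord y)=0,
\end{equation}
and the extension is unique. For a $K$-point of $\ov\XX$ this minimum is finite, and the action of $c\in K^*$ adds $\ord c$ to it. So \eqref{min-eq} can be achieved by an element $c$ which is unique up to $R^*$. This verifies the valuative criteria of separatedness and properness. The diagonal is affine, hence finite.

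Let $V$ be a smooth connected proper curve mapping to $\ov\XX$. If $\sigma|_V\ne0$, then $\deg L\ge0$. Otherwise some $p_i$ is not pendant on the generic fiber. After a finite cover of $V$, its component of the pointed normalization extends to a stable pointed curve over $V$. Let $L_i^{st}$ be the cotangent line of this stable curve at $p_i$. By Proposition \ref{ext-prop}(i), applied at each closed point of $V$, the identification of the generic tangent lines extends to a map $L^{-1}\to(L_i^{st})^{-1}$. Hence $\deg L\ge\deg L_i^{st}\ge0$ by Keel's theorem.
\end{proof}

\subsection{Families with a constant graded algebra}

In small characteristic the functions on a curve cannot always be normalized canonically. The next proof normalizes them up to finitely many choices, which suffices.

\begin{lem}\label{const-lem}
Let $V$ be an integral scheme, finite over $\ov\XX_k$. Assume that there is a graded subalgebra $B\subset\bigoplus k[x_i]$ such that $\gr A=B\ot\OO_V$ for every local trivialization of $L$ on $V$. Then $L|_V$ is ample.
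\end{lem}

\begin{proof}
Choose $m_0$ such that $B$ is defined by generators and relations of degree $\le m_0$. Fix a homogeneous basis $(b_\alpha)$ of $B_{\le m_0}$ containing $1$, and set $d_\alpha=\deg b_\alpha$. By a {\it frame} we mean a trivialization of $L$ together with functions $f_\alpha\in F_{d_\alpha}$ having the leading terms $b_\alpha$. Frames form a Zariski locally trivial torsor $\mathcal P\to V$ under $G\rtimes\G_m$. Here $G$ is the group of substitutions
$$f_\alpha\mapsto f_\alpha+\sum_{d_\beta<d_\alpha}u_{\alpha\beta}f_\beta,$$
and $c\in\G_m$ multiplies $v_i$ by $c$ and $f_\alpha$ by $c^{d_\alpha}$.

For $d_\alpha+d_\beta\le m_0$ write $f_\alpha f_\beta=\sum_\gamma\mu_{\alpha\beta}^\gamma f_\gamma$. The coefficients with $d_\gamma=d_\alpha+d_\beta$ are the structure constants of $B$. Those with $d_\gamma<d_\alpha+d_\beta$ define a morphism $\mu:\mathcal P\to\M$ to an affine space. It is equivariant for the action of $G\rtimes\G_m$ on $\M$ by change of basis. The coordinates $\mu_{\alpha\beta}^\gamma$ and $u_{\alpha\beta}$ have the positive $\G_m$-weights $d_\alpha+d_\beta-d_\gamma$ and $d_\alpha-d_\beta$.

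By the choice of $m_0$, this truncated multiplication table is a presentation of the filtered algebra of each fiber. So the value of $\mu$ at a point of $\mathcal P$ determines $(C,p_\bullet,v_\bullet)$, and the value $0$ gives $C_B$. An element of $G(k)$ fixing $0\in\M$ gives an automorphism of $(C_B,p_\bullet,v_\bullet)$. On each component of the normalization this automorphism fixes $p_i$, $q_i$ and $v_i$, so it is trivial. Hence the graded map $G\to\M$, $u\mapsto u\cdot0$, sends only the identity to $0$.

Let $e=\dim G$. By homogeneous prime avoidance there are homogeneous polynomials $h=(h_1,\ldots,h_e)$ of positive degrees on $\M$ such that $h(u\cdot0)=0$ only for $u=1$. The map
$$G\times\M\to\A^e\times\M,\qquad(u,\mu)\mapsto(h(u\cdot\mu),\mu)$$
is a graded map between positively graded affine spaces of the same dimension, and only the origin goes to the origin. It is therefore finite and surjective. Thus the projection $\{(u,\mu)\mid h(u\cdot\mu)=0\}\to\M$ is finite and surjective.

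Let $V'$ be the quotient by $\G_m$ of the subscheme $h\circ\mu=0$ of $\mathcal P$. Locally on $V$, the morphism $V'\to V$ is a base change of the above projection, so it is finite and surjective. On $V'$ the coordinates $\mu_{\alpha\beta}^\gamma$ of $\M$ and $\sigma$ are sections of positive powers of $L$. They have no common zero, since $C_B\in\XX^{pen}$. So they define a morphism from $V'$ to a weighted projective space. Its fibers are finite, because the image of a point determines its image in $\ov\XX$. As $V'$ is proper, $L$ is ample on $V'$, and hence on $V$.
\end{proof}

\subsection{An ample line bundle}

Let $\ov X$ be the coarse moduli space of $\ov\XX$. It is an algebraic space, proper over $\Z$. Every line bundle on $\ov\XX$ has a power that descends to $\ov X$. Indeed, \'etale locally on $\ov X$ the stack has a finite flat cover by a scheme (see \cite{Co}). After shrinking, the line bundle is trivial on this cover, and the norm of a trivialization trivializes its power on the stack.

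\begin{thm}\label{ample-thm}
For every integer $a\ge2g^2$, a power of $H=L^a\ot\det\sV$ descends to an ample line bundle on $\ov X$. In particular, $\ov X$ is a projective scheme over $\Z$.
\end{thm}

\begin{proof}
Since $\ov\XX$ has finite diagonal, it has a finite surjective cover by a scheme $Z$ \cite[Thm.\ 2.7]{EHKV}. Ampleness descends along finite surjections of algebraic spaces proper over a Noetherian ring \cite[Tag 0GFB]{St}. So it suffices to show that $H$ is ample on $Z$, and this can be checked on the geometric fibers $Z_k$. By the Nakai--Moishezon criterion we must prove that $(H^d\cdot V)>0$ for each integral closed subscheme $V\subset Z_k$ of dimension $d\ge1$.

Locally on $V$ choose a trivialization of $L$ and formal parameters. Let $w$ be the least value of $\deg S$ for which $s_S$ is nonzero at the generic point of $V$. By (P2), $w$ does not depend on the choices, and each $s_S$ with $\deg S=w$ is a global section of $L^w\ot\det\sV$ on $V$. Pick a nonzero one, $s_{S_0}$, and let $\Delta$ be its divisor of zeros. Then
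$$H|_V\simeq L^{a-w}(\Delta),\qquad a-w\ge 2g^2-g(2g-1)>0.$$
Taking $d=1$ and using Proposition \ref{proper-prop}, we see that $H$ is nef on $Z_k$. For any $d$ we have
$$(H^d\cdot V)=(a-w)(L\cdot H^{d-1}\cdot V)+(H^{d-1}\cdot\Delta).$$
The first term is nonnegative, since $L$ and $H$ are nef. If $\Delta\ne0$, the second term is positive by induction on $d$.

Suppose that $\Delta=0$. Then the ratios $s_S/s_{S_0}$ with $\deg S=w$ are regular functions on $V$, hence constants. In the basis (P3) we therefore have $\alpha_{ij}^{i'j'}=0$ for $j'>j$, while the coefficients with $j'=j$ are constant. So the leading terms of this basis of $A$ are linearly independent elements of $\bigoplus k[x_i]$. This means that $\gr A=B\ot\OO_V$ for a fixed $B$. By Lemma \ref{const-lem}, $H|_V\simeq L^{a-w}$ is ample.
\end{proof}

\begin{cor}\label{aff-cor}
Let $\ZZ\subset\XX$ be a closed substack, and let $s$ be a section of $(\det\sV)^m$ on $\ZZ$, where $m>0$. Then the locus $s\ne0$ has an affine coarse moduli space.
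\end{cor}

\begin{proof}
For $a\gg0$ the product $s\sigma^{am}$ extends to a section of $H^m$ on the closure of $\ZZ$ in $\ov\XX$, vanishing along $\sigma=0$. The coarse space of this closure is finite over $\ov X$, so $H$ is ample on it.
\end{proof}

\subsection{Automorphisms and the proof of Theorem A}

For positive integers $w_1,\ldots,w_n$, let $\gr^wA\subset\bigoplus k[x_i]$ be the graded algebra associated with the filtration in which $t_i^{-1}$ has degree $w_i$. By a {\it negative vector field} we mean a nonzero field
$$\xi=\sum_i\gamma_ix_i^{1-d_i}\partial_{x_i},\qquad\gamma_i\in k,\ d_i\ge1.$$

\begin{lem}\label{aut-lem}
If a point of $\XX(k)$ has a nontrivial automorphism group scheme, then $\gr^wA$ is preserved by a negative vector field. Conversely, if a graded algebra $B$ is preserved by a negative vector field, then $C_B$ has a nontrivial automorphism group scheme.
\end{lem}

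\begin{proof}
A nontrivial group scheme of finite type has either a $k$-point $\phi\ne1$ or a nonzero tangent vector at the identity. Let $\delta:A\to A$ be $\phi-1$ in the first case, and the corresponding derivation in the second. Since the $v_i$ are preserved, the $t_i$ change only by terms of order $\ge2$. So $\delta$ strictly lowers the filtration. Let $d\ge1$ be the largest number such that $\delta$ lowers it by at least $d$. Then $\delta$ induces a nonzero map of degree $-d$ on $\gr^wA$. This map is a derivation; in the first case we use the identity $\delta(ff')=f\delta f'+f'\delta f+\delta f\,\delta f'$. It extends to the total ring of fractions $\bigoplus k(x_i)$, and by homogeneity it is a negative vector field.

Conversely, $1+\epsilon\xi$ is a nontrivial automorphism of the filtered algebra $B[\epsilon]/(\epsilon^2)$ which induces the identity on the associated graded algebra.
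\end{proof}

\begin{proof}[Proof of Theorem A]
(i) This follows from Corollary \ref{sep-cor} and Theorem \ref{ample-thm}, since the coarse space of $\XX$ is open in $\ov X$ and $\sigma$ trivializes $L$ on $\XX$.

A stack with finite diagonal coincides with its coarse space exactly when the automorphism group schemes of its geometric points are trivial. So it remains to find the characteristics $p$ in which this fails.

(iii) The first assertion is Corollary \ref{aff-cor} for $s=s_\ba$. Take $w_i=c/(a_i+1)$ with $c=\prod_i(a_i+1)$. Then $a_jw_j<c\le mw_i$ whenever $m>a_i$. By (P3), for every point of $\wt\UU^{ns}_{g,n}(\ba)$ the algebra $\gr^wA$ equals
$$B_\ba=k\cdot1+\bigoplus_ix_i^{a_i+1}k[x_i].$$
This is the algebra of the cuspidal curve of \cite[Sec.\ 2.1]{P1}, which itself lies in $\wt\UU^{ns}_{g,n}(\ba)$. By Lemma \ref{aut-lem}, we have to decide when a negative vector field $\xi$ preserves $B_\ba$.

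If $a_i+1=0$ in $k$, then $\partial_{x_i}$ does. If $g=n=1$ and $p=3$, then $x^{-1}\partial_x$ does. Conversely, suppose that $\xi$ preserves $B_\ba$, that $\gamma_i\ne0$, and that $a_i+1\ne0$ in $k$. Applying $\xi$ to $x_i^{a_i+1}$ gives $x_i^{a_i+1-d_i}\in B_\ba$. Here $x_i^0$ is the $i$th idempotent, so this forces $n=1$ and $d_1=g+1$. Applying $\xi$ to $x^m$ for $g+2\le m\le2g+1$, we see that all these $m$ vanish in $k$. Hence $g=1$ and $p=3$.

(ii) We first show that the listed primes must be inverted. For $n\ge2$ and $p\le g+1$, apply (iii) to $\ba=(p-1,g-p+1,0,\ldots,0)$. For $n=1$ we exhibit semigroups $\Gamma\subset\Z_{\ge0}$ with $g$ gaps such that $k[\Gamma]$ has a negative vector field. If $p=2g+1$, take $\Gamma=\langle2,p\rangle$ and $\xi=x^{-1}\partial_x$. If $p\le g+1$, write $g=q(p-1)+r$ with $q\ge1$ and $0\le r<p-1$. Let the gaps of $\Gamma$ be the positive integers below $qp$ that are prime to $p$, together with the $r$ integers immediately preceding $(q+1)p$. A sum of two nonzero elements of $\Gamma$ is either divisible by $p$ or greater than $(q+1)p$, so $\Gamma$ is a semigroup. If $m\in\Gamma$ is prime to $p$, then $m-1\in\Gamma$. So $\partial_x$ preserves $k[\Gamma]$.

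Now let $p=0$ or $p>g+1$, and suppose that $B=\gr A$ is preserved by a negative vector field with $\gamma_i\ne0$. Put $d=d_i$. By Lemma \ref{van-lem}, one of $c_1,\ldots,c_{g+1}$ is zero. So the least $m\ge1$ with $x_i^m\in B$ satisfies $m\le g+1$, and $m\ne0$ in $k$. Applying $\xi$ gives $x_i^{m-d}\in B$. By the minimality of $m$ and the equality $B_0=k$, we get $m=d$ and $n=1$.

Thus $B=k[\Gamma]$, where $d\ge2$ is the least positive element of $\Gamma$. For $0<j<d$ let $m_j$ be the least element of $\Gamma$ congruent to $j$ modulo $d$. Since $m_j-d\notin\Gamma$, we have $m_j=0$ in $k$. So $p>0$, the $m_j$ are distinct positive multiples of $p$, and
$$g=\sum_{j=1}^{d-1}\frac{m_j-j}{d}\ge\frac{(p-1)(d-1)}2.$$
As $p-1>g$, this forces $d=2$. Then $m_1=2g+1$ is divisible by $p>g+1$, so $p=2g+1$.
\end{proof}

The same tools apply to the locally closed substacks $\wt\UU_{g,1}[\ell_1,\ldots,\ell_g]$ of curves with a given gap sequence, defined in \cite[Sec.\ 4]{P1}.

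\begin{cor}\label{gap-cor}
Let $\Gamma\subset\Z_{\ge0}$ be a semigroup with the gaps $\ell_1,\ldots,\ell_g$. The coarse space of $\wt\UU_{g,1}[\ell_1,\ldots,\ell_g]$ is affine over $\Z$. The stack is an affine scheme over $\Z[1/N]$ if and only if $N$ is divisible by each prime $p$ for which there is $d\ge1$ with $m-d\in\Gamma$ for all $m\in\Gamma\setminus p\Z$.
\end{cor}

\begin{proof}
For $n=1$ the set of gaps of a curve is the unique $S$ of minimal degree with $s_S\ne0$. Take $S=\{(1,\ell_1),\ldots,(1,\ell_g)\}$. On the reduced closure of our substack all the other $s_{S'}$ with $\deg S'\le\deg S$ vanish. So $s_S$ is well defined there, and it is nonzero exactly at the points of the substack. Since nilpotents do not affect affineness, the first claim follows from Corollary \ref{aff-cor}. The second follows from Lemma \ref{aut-lem}, because $\gr A=k[\Gamma]$ at every point.
\end{proof}

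\section{GIT quotients}\label{GIT-sec}

From now on all stacks are taken over $k$, and $X\subset\ov X$ denote the coarse spaces of $\XX\subset\ov\XX$ over $k$. They are finite over the base changes of the coarse spaces over $\Z$, so Theorem \ref{ample-thm} applies to them.

\subsection{Proof of Theorem B}\label{B-sec}

(i) The action of $T$ on $\XX$ by $v_i\mapsto\lambda_iv_i$, together with the trivial action on $\A^1$, gives an action on $\ov\XX$ and $\ov X$. It also gives a linearization of $L$ for which $\sigma$ is invariant. Choose a rational number $a>0$ such that $a+\sum\chi_i$ is an integer $\ge2g^2$. By Theorem \ref{ample-thm}, $\LL_\chi\ot L^a$ is an ample linearized $\Q$-line bundle on $\ov X$. It restricts to $\LL_\chi$ on $X$.

We apply the Hilbert--Mumford criterion \cite[Thm.\ 2.1]{MFK} on $\ov X$. Let $x=(C,p_\bullet,v_\bullet,y)$ and $w\in\Z^n$. The point $(C,p_\bullet,z^{w_i}v_i,y)$ over $k((z))$ extends over $k[[z]]$. A nonzero vector in the fiber of our line bundle at $x$ gives by translation a rational section along this arc. Let $\mu(x,w)$ be its order at $z=0$. Then $x$ is semistable (resp., stable) if and only if $\mu(x,w)\ge0$ (resp., $\mu(x,w)>0$) for all $w\ne0$.

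Call $w$ {\it admissible} if $w_i\ge0$ whenever $p_i$ is not pendant. Equivalently, $w$ is bounded below on $P(C)$. In this case its minimum on $P(C)$ is
$$m(w)=\min\{\langle w,\wgt(S)\rangle\mid s_S\ne0\}.$$
On our arc $r_i=w_i$ for each non-pendant $p_i$. Let $c$ be the integer for which $(z^{w_i+c}v_i,z^cy)$ satisfies \eqref{min-eq}. Then $w'=w+c(1,\ldots,1)$ is admissible. By Proposition \ref{ext-prop}(ii), the $z^{-w'_i}t_i$ are formal parameters along the sections of the extended family. This is where we need the special choice of $t_i$ at the pendant points.

Consequently, the constant section $dt_i$ of $L_i$ has order $w'_i$. By (P1) and (P2), $\det\sV$ is generated by the sections $z^{\langle w',\wgt(S)\rangle}s_S$, so its nonzero constant sections have order $-m(w')$. The translated section of $L$ has order $c$. Therefore
$$\mu(x,w)=\langle w',\chi\rangle-m(w')+ac.$$

If $y=0$, take $w=(1,\ldots,1)$. Then $c=-1$ and $w'=0$, so $\mu=-a<0$ and $x$ is unstable. If $y\ne0$, then $c\ge0$, with equality exactly when $w$ is admissible. So $x$ is semistable in $\ov X$ if and only if $\langle w,\chi\rangle\ge m(w)$ for all admissible $w$, that is, if and only if $\chi\in P(C)$. It is stable if and only if these inequalities are strict for $w\ne0$, that is, if and only if $\chi$ is an interior point of $P(C)$.

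We have shown that $\ov X^{ss}\subset X$. Restricting invariant sections gives $\ov X^{ss}\subset X^{ss}$. Conversely, suppose that an invariant section of a power of $\LL_\chi$ on $X$ does not vanish at $x$. For admissible $w$ the arc lies in $X$, so $\mu(x,w)\ge0$, and hence $\chi\in P(C)$. Thus $X^{ss}=\ov X^{ss}$, and the quotient is the projective scheme $\ov X\sslash T$. Note that $P(C)$ is therefore independent of the parameters at the non-pendant points.

(ii) If $S$ has $a_i$ elements with the first index $i$, then $\wgt(S)\in\Psi_\ba+\R^n_{\ge0}$. So $P(C)$ is always contained in $\Conv\{\Psi_\ba\}+\R^n_{\ge0}$. Let $C$ be obtained from $\P^1$ by gluing $g+1$ points transversally, with any marked points. None of them is pendant. A function on $\P^1$ with at most $g$ poles that takes the same value at $g+1$ points is constant. Hence all $s_\ba\ne0$, and the inclusion is an equality for this $C$.

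If $C$ is smooth, the gaps at $p_i$ satisfy $\ell_r\le2r-1$, by Lemma \ref{van-lem} applied to $(C,p_i)$. For $S=\{(i,\ell_1),\ldots,(i,\ell_g)\}$ we have $s_S\ne0$ and $\deg S\le g^2$. As no point is pendant, $P(C)$ contains $\Conv\{g^2\be_i\}+\R^n_{\ge0}$, which proves the second claim.

(iii) Suppose $s_{S_0}\ne0$. A nonzero minor has a nonzero term in its expansion. So by (P3), each difference $\wgt(S)-\wgt(S_0)$ with $s_S\ne0$ is a sum of such differences in which $S$ differs from $S_0$ by a single element. The latter are multiples of vectors of $\Omega$. Thus the tangent cone of $P(C)$ at $\wgt(S_0)$ is generated by multiples of vectors of $\Omega$.

Every face of $P(C)$ contains a vertex, and the vertices have the form $\wgt(S_0)$. Hence each face of dimension $<n$ lies in one of the listed hyperplanes. By (i), this gives the first two claims. For $\chi$ off these hyperplanes, $T$ acts properly on $X^{ss}$ with a projective geometric quotient, so $[X^{ss}/T]$ is proper. The stack of semistable curves is proper over it, because $\XX\to X$ is proper. \qed

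\subsection{Walls for $\wt\UU^{ns}_{g,n}(\ba)$}

Following \cite[Sec.\ 2.4]{P1}, a point of $\wt\UU^{ns}_{g,n}(\ba)$ is called $\chi$-semistable, for $\chi\in\Z^n$, if some function on $\wt\UU^{ns}_{g,n}(\ba)$ of weight $m\chi$, $m>0$, does not vanish at it.

\begin{cor}\label{wall-cor}
A point of $\wt\UU^{ns}_{g,n}(\ba)$ is $\chi$-semistable (resp., $\chi$-stable) if and only if $\chi$ lies in the tangent cone of $P(C)$ at $\Psi_\ba$ (resp., in its interior). In particular, all walls are contained in the linear hyperplanes spanned by vectors of $\Omega$.
\end{cor}

\begin{proof}
The functions of weight $m\chi$ are the fractions $s/s_\ba^r$, where $s$ is an invariant section of $\LL_{\Psi_\ba+m\chi/r}^r$ on $\XX$. By Theorem B, semistability thus means that $\Psi_\ba+\epsilon\chi\in P(C)$ for some rational $\epsilon>0$. For a torus acting on an affine scheme, a point is $\chi$-stable exactly when $\chi$ is interior to the cone of characters for which the point is semistable. The last claim follows from the description of the tangent cones in Section \ref{B-sec}.
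\end{proof}

\section{Global functions}\label{fun-sec}

Since $X$ is quasi-projective, it is projective over an affine scheme of finite type if and only if it has a proper morphism to an affine space.

\subsection{Comparison with stable curves}

\begin{lem}\label{cover-lem}
Let $W$ be an irreducible component of $X$. The stable components of the pointed normalization at its geometric generic point give points of certain spaces $\ov M_{h,m}$. Assume that the $\psi$-classes on these spaces are semiample. Then there is a normal variety $X'$ with a proper morphism $X'\to\XX$, generically finite onto $W$, and with a proper morphism to an affine space.
\end{lem}

\begin{proof}
Choose a variety $W'$, finite over $\XX$, which maps onto $W$. Choose also a projective scheme $M$ with a finite surjection onto the product of the relevant stacks $\ov\MM_{h,m}$. Over a finite extension $K'$ of $k(W')$ the stable components define a point of $M$. Let $X'$ be the normalization in $K'$ of the closure of the image of $\Spec K'$ in $W'\times M$. It is proper over $\XX$.

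Let $\NN\to M$ be the total space of $\bigoplus(L_i^{st})^{-1}$, where $L_i^{st}$ are the cotangent lines of the stable curves at the generically non-pendant $p_i$. Sections generating powers of the $L_i^{st}$ are functions on $\NN$, and they define a proper morphism from $\NN$ to an affine space. By Proposition \ref{ext-prop}(i), the $v_i$ have no poles in codimension one on $X'$. So they define a morphism $X'\to\NN$.

It remains to see that this morphism is proper. It suffices to check the valuative criterion for $K$-points lying over the generic point of $X'$. If such a point extends to $\NN(R)$, then all $r_i\ge0$. So it extends to $\XX(R)$, and hence to $X'(R)$.
\end{proof}

\begin{lem}\label{curve-lem}
Let $\CC$ be a family in $\XX$ over a smooth connected curve $V$.

\noindent
(i) If $V$ is proper, then all the fibers over $V(k)$ have isomorphic pointed normalizations.

\noindent
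(ii) If these pointed normalizations are isomorphic, then $V\to X$ extends to the smooth completion of $V$.
\end{lem}

\begin{proof}
In both parts we may replace $V$ by a finite cover.

(i) We may assume that the components and special points of the generic pointed normalization are defined over $k(V)$, and that the stable components extend to stable curves over $V$. If $p_i$ is not generically pendant, then $v_i$ is a nonzero regular section of $(L_i^{st})^{-1}$, by Proposition \ref{ext-prop}(i). So $\deg L_i^{st}\le0$. The stable curve is generically smooth, so by Keel's theorem its moduli are constant. After a further cover it is a product, and then $v_i$ is constant.

Thus the generic pointed normalization comes from a fixed $(Y,p_\bullet,v_\bullet,Q)$ over $k$. By Proposition \ref{ext-prop}(ii), the birational map $\nu:Y\times V\dashrightarrow\CC$ is an isomorphism near $D$. Locally over $V$, the functions on $\CC\setminus D$ are therefore regular in codimension one on $(Y\times V)\setminus D$. So $\nu$ is a morphism. It is finite, because $D$ is relatively ample on both sides, and on each fiber it is the normalization map.

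The fibers of $\CC$ are reduced, so $\OO_\CC\to\nu_*\OO$ is injective on each fiber, and its cokernel is flat over $V$. For $m\gg0$ the subsheaf $\nu_*\OO(-m(Q\times V))$ maps to zero in this cokernel over the generic point of $V$, hence everywhere. So the conductor is supported on $Q\times V$, and the points of $Y\setminus Q$ map to smooth points of every fiber. The points of $Q$ map to singular points of every fiber, as the non-smooth locus is closed. This proves (i).

(ii) By Section \ref{norm-sec}, the pointed normalization of the geometric generic fiber is also isomorphic to the constant one. Hence, after a finite cover, at each point at infinity every $r_i$ is $0$ or $\infty$. Now apply Proposition \ref{ext-prop}(i).
\end{proof}

\subsection{Proof of Theorem C in positive characteristic}

By Keel's theorem, Lemma \ref{cover-lem} applies to all components of $X$. Taking the disjoint union and the Stein factorization, we get proper surjections
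$$X\stackrel{\tau}{\longleftarrow}X'\stackrel{\rho}{\longrightarrow}Z,$$
where $\tau$ factors through $\XX$, the scheme $Z$ is affine of finite type, and $\rho$ has connected fibers. We need to descend enough functions from $Z$ to $X$.

Call two points of $X'(k)$ equivalent if their pointed normalizations are isomorphic. By Section \ref{norm-sec}, this relation is constructible. Each fiber of $\tau$ lies in one class, and so does each fiber of $\rho$, by Lemma \ref{curve-lem}(i). By Lemma \ref{curve-lem}(ii) and the properness of $\tau$, an irreducible curve contained in a class has proper closure in $X'$, so it is contracted by $\rho$. Hence each class has finite image in $Z$. We obtain a constructible equivalence relation on $Z(k)$ with finite classes. By constructibility their cardinalities are bounded by some number $e$.

Let $E_1\subset Z\times Z$ be the image of $X'\times_XX'$. It is closed and symmetric, it contains the diagonal, and it is contained in the above relation. Its projections to $Z$ are proper and affine, hence finite. The $e$-fold composition $E$ of $E_1$ with itself has the same properties. By the bound on the classes, $E$ is transitive. Thus $E$ is a finite set-theoretic equivalence relation.

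By \cite[Thm.\ 6]{K2}, such a relation on a scheme of finite type over a field of positive characteristic has a geometric quotient. This is a finite surjection $Z\to Z/E$ onto an algebraic space, whose geometric fibers are the $E$-classes. By Chevalley's theorem $Z/E$ is affine. So there are functions $f_1,\ldots,f_r$ on $X'$ which are constant on the fibers of $\tau$ and define a proper morphism to $\A^r$.

The relative spectrum of the $\OO_X$-subalgebra of $\tau_*\OO_{X'}$ generated by the $f_j$ is finite over $X$ and bijective on $k$-points. So it is a finite universal homeomorphism. Therefore the $f_j^q$ come from functions on $X$, for some power $q$ of the characteristic \cite[Lem.\ 1.4]{Ke}. We get a morphism $X\to\A^r$ whose composition with the surjection $\tau$ is proper. Hence it is proper. \qed

\subsection{Proof of Theorem C in characteristic zero}

Now $X=\XX$ by Theorem A. If $g=1$, then $X=\wt\UU^{ns}_{1,n}$ by Lemma \ref{van-lem}, and this scheme is projective over an affine scheme of finite type by \cite[Thm.\ A]{P3}.

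Let $(g,n)=(2,1)$. The open subscheme $\wt\UU^{ns}_{2,1}(2)$ is isomorphic to $\A^5$ \cite[Prop.\ 2.1.1]{P4}. The remaining curves have the gap sequence $(1,3)$, so their affine parts are plane curves $y^2=f(x)$. These curves are smoothable and have unobstructed deformations. Hence $X$ is smooth and irreducible, and its generic curve is smooth. Every nef line bundle on $\ov M_{2,1}$, in particular $\psi_1$, is semiample (\cite{Ru}; see also \cite{Ch}). Lemma \ref{cover-lem} thus gives a proper generically finite surjection $X'\to X$ and functions $f_j$ on $X'$ defining a proper morphism to an affine space. The $f_j$ are integral over $\OO_X$. Since $X$ is normal, the coefficients of their minimal polynomials over $k(X)$ are regular on $X$. These coefficients define a morphism from $X$ to an affine space which becomes proper on $X'$, and so is proper.

Finally, let $g\ge2$ and $(g,n)\ne(2,1)$. Fix a smooth curve $Y$ of genus $g$ if $n\ge2$, and of genus $g-1$ if $n=1$. In both cases the genus is at least $2$. The surface $Y\times Y$ carries the family of stable two-pointed curves $(Y,p_1,q)$, for which the cotangent line at $p_1$ is $J=\mathrm{pr}_1^*\omega_Y(\Delta)$, where $\Delta$ is the diagonal. By \cite[Thm.\ 3.0]{Ke}, $J$ is not semiample in characteristic zero.

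Let $\NN$ be the complement to the zero section in the total space of $J^{-1}$, and let $\NN^\circ$ be its part over $Y\times Y\setminus\Delta$. We define a morphism $\NN^\circ\to X$ by modifying $(Y,p_1,v_1)$ at $q$. For $n=1$ we pinch $q$ to an ordinary cusp. For $n\ge2$ we attach at $q$, transversally, $n-1$ projective lines carrying $p_2,\ldots,p_n$ and fixed tangent vectors. These lines can be rescaled independently, so the morphism is equivariant for the diagonal subgroup $\G_m\subset T$.

An $R$-point of $\NN$ with the generic point in $\NN^\circ$ has $r_1=0$ and $r_i=\infty$ for $i>1$. By Proposition \ref{ext-prop}, it gives an $R$-point of $X$, and $p_1$ is not pendant on its special fiber. Since $\NN$ is normal, it follows that the pull-back of any function on $X$ extends to $\NN$.

Suppose that $X$ has a proper morphism to an affine space. Given a closed point $b\in Y\times Y$, choose such a $k[[z]]$-point of $\NN$ centered over $b$, and let $x\in X(k)$ be the resulting special fiber. By Proposition \ref{ext-prop}(i), the orbit $c\mapsto c\cdot x$ has a limit in $X$ as $c\to0$, but none as $c\to\infty$. By properness, some function on $X$ is nonconstant on this orbit. Decomposing it into homogeneous parts, we find a function of weight $m>0$ that does not vanish at $x$. Its pull-back to $\NN$ is a section of $J^m$ that does not vanish at $b$. As $b$ was arbitrary, $J$ is semiample, a contradiction. \qed

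\end{document}
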